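\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbW}{\mathbb W}
\newcommand{\bE}{\mathbf E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tZ}{\widetilde{\mathcal Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\Rup}{\mathbb R^4_{\uparrow}}
\newcommand{\MM}{\mathcal M_{\mathrm{HE}}}
\newcommand{\CC}{\mathcal C_{\mathrm{HE}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=3pt}

\title[A short construction of the Green's function]{A short construction of the Green's function of the parabolic Anderson model}
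\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberts, Janjigian, Rassoul-Agha, and Sepp\"al\"ainen proved that the Green's function of the parabolic Anderson model, divided by the heat kernel, has a version that is strictly positive and jointly continuous in both endpoints and the inverse temperature, up to the time diagonal. We derive this theorem from the Chapman--Kolmogorov identity and one short-time moment bound. The proof uses no negative moments, no comparison principle, and no smoothed or discrete model. We also give short proofs of strict total positivity, continuity of the solution semi-group, and conservation of asymptotic slopes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $W$ be space-time white noise and $\beta\in\R$. The Green's function of the parabolic Anderson model (PAM) is the solution of
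\begin{equation}\label{eq:SHE}
\begin{aligned}
\partial_t Z_\beta(t,x|s,y)&=\tfrac12\partial_{xx}Z_\beta(t,x|s,y)+\beta Z_\beta(t,x|s,y)W(t,x),\\
Z_\beta(s,x|s,y)&=\delta(x-y).
\end{aligned}
\end{equation}
It is also the point-to-point partition function of the continuum directed polymer. Integrating it against an initial measure $\mu$ gives
\begin{equation}\label{eq:superpos}
Z_\beta(t,x|s;\mu)=\int_\R Z_\beta(t,x|s,y)\,\mu(dy),
\end{equation}
whose logarithm is a Hopf--Cole solution of the KPZ equation. When $\mu$ has density $f$, we write $f$ in place of $\mu$.

To use \eqref{eq:superpos} for all initial data on a single event, one needs a good version of $Z_\beta$. The construction of Alberts, Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{AJRS} works with the ratio
\[
\cZ_\beta(t,x|s,y)=\frac{Z_\beta(t,x|s,y)}{\rho(t-s,x-y)},
\qquad
\rho(t,x)=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}}\,\one_{\{t>0\}} .
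\]
Their main theorem, on which the rest of their paper is built, provides a strictly positive version of $\cZ$ that is continuous in all five variables and equals $1$ when $s=t$. The purpose of this paper is to give a simpler proof of it.

\subsection{Summary of main results}
\begin{enumerate}
\item Theorem \ref{thm:main} is the theorem just described, with all six of its assertions. It is the first theorem of \cite[Section 2.3]{AJRS}.
\item Theorem \ref{thm:TP} is the strict total positivity of $Z_\beta$, for all parameters at once. Its strictness comes from the same deterministic lemma as in Theorem \ref{thm:main}.
\item Proposition \ref{prop:growth} bounds $\cZ$ and $1/\cZ$ by any positive power of the spatial variables. The power recorded in \cite{AJRS} is $4$. Theorem \ref{thm:flow} then recovers the results of \cite{AJRS} on explosion times, continuity of the semi-group, and conservation of slopes.
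\end{enumerate}
The optimal H\"older exponents away from the diagonal and the theory of the polymer measures are separate results of \cite{AJRS}, which we do not revisit.

\subsection{Methods}
Cut $[s,t]$ into $N$ intervals. The Chapman--Kolmogorov identity then writes $\cZ_\beta(t,x|s,y)$ as a Brownian bridge average of a product $V_1\cdots V_N$. Given the bridge, the factors are independent and have mean one. A factor belonging to an interval of length $\delta$ is $1+O(\delta^{1/4})$ in every $L^p$. We use this decomposition three times.

\emph{Nonnegativity.} With $N$ equal intervals, $\E|V_j|\le 1+CN^{-2}$. Hence $\E|\cZ|\le1=\E\cZ$, which forces $\cZ\ge0$.

\emph{Continuity.} With three intervals, the outer two short, the outer factors can be dropped. What remains depends on the endpoints only through a Gaussian density. This handles $s,y,t,x$ in one estimate.

\emph{Strict positivity.} The continuous version equals $1$ on the diagonal, so it is positive over sufficiently short steps. Finitely many such steps join any two endpoints.

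For comparison, the proof in \cite{AJRS} estimates increments in space, time, and $\beta$ separately with the Burkholder--Davis--Gundy inequality. This requires an appendix of heat kernel integrals and the symmetries of the model. For positivity it imports the negative moments of \cite{MF} and applies the Kolmogorov--Chentsov theorem a second time, to $1/\cZ$. Our proof of Theorem \ref{thm:main} needs none of these steps. Its inputs are the basic properties of multiple Wiener integrals, including their $L^p$ bound, and one application of Kolmogorov--Chentsov.

\subsection{Related work}
The idea of extending $\cZ$ continuously to the diagonal is that of \cite{AJRS}. So is the passage from moment bounds to growth bounds and then to the semi-group, which Section \ref{sec:growth} follows. The norm formula \eqref{eq:norm}, the Chapman--Kolmogorov identity, and independence over disjoint time intervals appear in Alberts, Khanin, and Quastel \cite[Section 3.2]{AKQ}. That paper also states continuity and positivity for fixed $\beta$ and $s<t$, with proofs by reference to earlier work.

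Strict positivity for a fixed initial condition is due to Mueller \cite{Mue}, who propagates a lower bound over short time steps using a comparison principle and large deviation estimates. Cannizzaro, Friz, and Gassiat \cite[Section 5.1]{CFG} give a pathwise form of this argument within regularity structures, with nonnegativity as an input. Lemma \ref{lem:prop} below belongs to this line of ideas. Moreno Flores \cite{MF} obtains lower tail bounds from discrete polymers and Gaussian concentration. Recently Liu and Xie \cite{LX} obtained negative moments for Gaussian polymers and their limits from a convexity theorem based on Ehrhard's inequality. Their method offers a substitute for \cite{MF} in the proof of \cite{AJRS}, but it still needs an approximating model and does not affect the other steps. Discarding a short time interval in order to exploit a smooth Gaussian density, as in Lemma \ref{lem:inc}, is a familiar device; see for example \cite{FP}.

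Determinants of transition kernels were studied by Karlin and McGregor \cite{KM}, and those of $Z_\beta$ by O'Connell and Warren \cite{OW}. Lun and Warren \cite{LW} proved their strict positivity for fixed $s$ and $\beta$ by adapting Mueller's method to a multi-dimensional equation. Their result also covers the boundary of the Weyl chamber after a normalization, which ours does not. The proof in \cite{AJRS} constructs the polymer measures and confines independent polymers to disjoint tubes. Our argument for determinants uses the smoothed Feynman--Kac formula of Bertini and Cancrini \cite{BC} instead.

Negative moments enter only in Section \ref{sec:growth}, where we obtain them from Borell's reverse hypercontractivity \cite{Bor}. The forward inequality was used in a similar way by L\^e \cite{Le} to compare positive moments at different noise strengths.

\subsection{Organization of the paper}
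Section \ref{sec:setting} contains the definitions and statements. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, apart from the routine identification with the mild solution in Appendix \ref{app:mild}. Section \ref{sec:TP} treats total positivity, and Section \ref{sec:growth} treats growth and its consequences. The standard facts we quote are stated in Appendix \ref{app:tools}.

\section{Setting and results}\label{sec:setting}

\subsection{Setting}
The noise $W$ is an isonormal Gaussian process over $L^2(\R^2)$ on a complete probability space $(\Omega,\cF,\bbP)$. Let $\cF^0_{s,t}$ be generated by the null sets and the variables $W(f)$ with $f$ vanishing off $[s,t]\times\R$. Set $\cF_{s,t}=\bigcap_{s'<s,\,t'>t}\cF^0_{s',t'}$. The norm of $L^p(\bbP)$ is $\|\cdot\|_p$, and $\|\cdot\|$ is the Lebesgue $L^2$ norm of a deterministic function.

We write $a=(s,y,t,x)$ for a point of $\Rup=\{(s,y,t,x)\in\R^4:s\le t\}$ and abbreviate $\cZ_\beta(t,x|s,y)$ to $\cZ_\beta(a)$. Distances between parameters are in the maximum norm. For $s<t$, $\bE_a$ averages over a Brownian bridge $X$ from $(s,y)$ to $(t,x)$, with the noise held fixed. Finally, $\bbW_n=\{\bx\in\R^n:x_1<\dots<x_n\}$, so that $\bbW_1=\R$.

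\subsection{Chaos expansions}
For $s<t$ and $k\ge0$, put $(t_0,x_0)=(s,y)$ and $(t_{k+1},x_{k+1})=(t,x)$, and define
\[
\rho_k^a(t_{1:k},x_{1:k})=\prod_{i=0}^k\rho(t_{i+1}-t_i,x_{i+1}-x_i),
\qquad
q^a_k=\frac{\rho^a_k}{\rho(t-s,x-y)} .
\]
These kernels vanish unless $s<t_1<\dots<t_k<t$. For such times, $q_k^a(t_{1:k},\cdot)$ is the density of $(X_{t_1},\dots,X_{t_k})$. With $I_k$ the multiple Wiener--It\^o integral, set
\begin{equation}\label{eq:chaos}
Z_\beta(a)=\sum_{k\ge0}\beta^kI_k(\rho^a_k),
\qquad
\cZ_\beta(a)=1+\sum_{k\ge1}\beta^kI_k(q^a_k).
\end{equation}
Convergence is part of Lemma \ref{lem:mom}. When $s=t$, set $\cZ_\beta(a)=1$.

Fix $s,y,\beta$. A \emph{mild solution} of \eqref{eq:SHE} is a continuous field $U$ on $(s,\infty)\times\R$, adapted to $(\cF_{s,t})_{t>s}$, that satisfies
\begin{equation}\label{eq:mild}
U(t,x)=\rho(t-s,x-y)+\beta\int_s^t\!\!\int_\R\rho(t-u,x-z)\,U(u,z)\,W(du\,dz)
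\end{equation}
and the moment condition
\begin{equation}\label{eq:BC}
\sup_{t\le T,\ x\in\R}(\rho^2*\rho^2*m_U)(t,x)<\infty\qquad\text{for all }T.
\end{equation}
Here $m_U(t,x)=\E[U(t,x)^2]\one_{\{t>s\}}$ and $*$ is space-time convolution. This is the uniqueness class of \cite{BC}, as quoted in \cite[Appendix A]{AJRS}. The conditions of Chen and Dalang \cite{CD}, which are also allowed there, select the same process.

\subsection{Solutions to the PAM and KPZ}

\begin{theorem}\label{thm:main}
There are a $\sigma(W)$-measurable random element $(a,\beta)\mapsto\tZ_\beta(a)$ of $\mathcal C(\Rup\times\R,\R)$ and an event $\Omega_0$ of probability one with the following properties.
\begin{enumerate}
\item $\tZ$ is a modification of $\cZ$. On $\Omega_0$, at every dyadic $(a,\beta)$ with $s<t$, the series \eqref{eq:chaos} satisfy $\cZ_\beta(a)=\tZ_\beta(a)$ and $Z_\beta(a)=\rho(t-s,x-y)\tZ_\beta(a)$.
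\item On $\Omega_0$, $\tZ_\beta(t,x|t,y)=1$ for all $t,x,y,\beta$.
\item On $\Omega_0$, $\tZ_0(a)=1$ for all $a\in\Rup$.
\item On $\Omega_0$, $0<\tZ_\beta(a)<\infty$ for all $(a,\beta)\in\Rup\times\R$.
\item For each $s<t$, the function $(x,y,\beta)\mapsto\tZ_\beta(t,x|s,y)$ is $\cF_{s,t}$-measurable.
\item For each $s,y,\beta$, the field $(t,x)\mapsto\rho(t-s,x-y)\tZ_\beta(t,x|s,y)$ is a mild solution, and every mild solution is indistinguishable from it.
\end{enumerate}
\end{theorem}

In the remaining statements and in Sections \ref{sec:TP} and \ref{sec:growth}, $\cZ$ denotes this version and $Z_\beta(a)=\rho(t-s,x-y)\cZ_\beta(a)$.

\begin{theorem}\label{thm:TP}
Almost surely, for all $n\ge1$, $s<t$, $\beta\in\R$, and $\bx,\by\in\bbW_n$,
\[
\det\bigl[Z_\beta(t,x_i|s,y_j)\bigr]_{i,j=1}^n>0 .
\]
\end{theorem}

\begin{proposition}\label{prop:growth}
Almost surely, for all $T,B,\eta>0$ there is $C=C(T,B,\eta,\omega)<\infty$ such that
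\[
\cZ_\beta(t,x|s,y)+\cZ_\beta(t,x|s,y)^{-1}\le C(1+|x|+|y|)^\eta
\]
whenever $-T\le s\le t\le T$, $|\beta|\le B$, and $x,y\in\R$.
\end{proposition}

For a nonzero locally finite positive measure $\mu$ on $\R$, let
\[
c(\mu)=\inf\Bigl\{c>0:\int e^{-cy^2}\mu(dy)<\infty\Bigr\}\in[0,\infty].
\]
Let $\MM$ consist of those $\mu$ with $c(\mu)=0$, and $\CC$ of the strictly positive continuous densities of such measures. Both spaces carry the metrizable topologies used in \cite{AJRS}. Convergence in $\MM$ means convergence of the integrals of all compactly supported continuous functions and of all $e^{-cy^2}$, $c>0$. Convergence in $\CC$ means convergence both in $\MM$ and locally uniformly. At $t=s$, the solution \eqref{eq:superpos} is defined to be its initial condition.

\begin{theorem}\label{thm:flow}
On one event of probability one, the following hold for all values of the parameters.
\begin{enumerate}
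\item \textup{(Semi-group property)} For $s<r<t$,
\begin{equation}\label{eq:CK}
Z_\beta(t,x|s,y)=\int_\R Z_\beta(t,x|r,z)Z_\beta(r,z|s,y)\,dz .
\end{equation}
\item \textup{(Explosion time)} $Z_\beta(t,x|s;\mu)$ lies in $(0,\infty)$ if $\frac1{2(t-s)}>c(\mu)$, and is infinite if $0<\frac1{2(t-s)}<c(\mu)$.
\item \textup{(Continuity)} The map $(\beta,s,t,\mu)\mapsto Z_\beta(t,\cdot\,|s;\mu)$ is jointly continuous in three senses: with data and values in $\MM$, for $s\le t$; with data in $\MM$ and values in $\CC$, for $s<t$; and with data and values in $\CC$, for $s\le t$.
\item \textup{(Conservation law)} Suppose $f$ is Borel and locally bounded, and $f(x)/x\to\lambda_\pm\in\R$ as $x\to\pm\infty$. Then the same is true of $x\mapsto\log Z_\beta(t,x|s;e^f)$ for $s<t$.
\end{enumerate}
Parts \textup{(ii)--(iv)} also hold for terminal data, that is, when one integrates over $x$ instead of $y$.
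\end{theorem}

\section{Continuity and positivity}\label{sec:main}

In the first four lemmas, $p\ge2$ and $T,B\ge1$ are arbitrary, all points $a$ satisfy $t-s\le T$, and all inverse temperatures lie in $[-B,B]$. Constants $C$ depend only on $p,T,B$.

\begin{lemma}\label{lem:mom}
The series \eqref{eq:chaos} converge in $L^p(\bbP)$, and
\[
\|\cZ_\beta(a)-\cZ_{\beta'}(a)\|_p\le C|\beta-\beta'|(t-s)^{1/4}.
\]
In particular, $\|\cZ_\beta(a)-1\|_p\le C(t-s)^{1/4}$ and $\|\cZ_\beta(a)\|_p\le C$.
\end{lemma}

\begin{proof}
Let $\tau=t-s>0$. Since $\rho(r,z)^2=(4\pi r)^{-1/2}\rho(r/2,z)$, integrating out the space variables leaves a Dirichlet integral:
\begin{equation}\label{eq:norm}
\|q^a_k\|^2=\frac{\sqrt\tau}{(4\pi)^{k/2}}\int_{s<t_1<\dots<t_k<t}\ \prod_{i=0}^k(t_{i+1}-t_i)^{-1/2}\,dt_{1:k}
=\frac{\sqrt\pi\,\tau^{k/2}}{2^k\,\Gamma(\frac{k+1}2)} .
\end{equation}
By \eqref{eq:hyper}, the series converge absolutely in $L^p$, and the difference in the statement has norm at most
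\[
|\beta-\beta'|\sum_{k\ge1}kB^{k-1}(p-1)^{k/2}\|q_k^a\|\le C|\beta-\beta'|\tau^{1/4}.
\]
The last two bounds follow by taking $\beta'=0$.
\end{proof}

The kernels $q_k^a$ are jointly Borel in $a$ and their arguments. Hence $a\mapsto\cZ_\beta(a)$ is a Borel map into the separable space $L^2(\sigma(W))$ and has a jointly measurable modification. We use such a modification inside integrals. By Fubini's theorem, a different choice changes each integral only on a null set.

\begin{lemma}\label{lem:prod}
For fixed parameters, \eqref{eq:CK} holds almost surely. Consequently, for fixed $a,\beta$ and $s=r_0<\dots<r_N=t$, almost surely
\begin{equation}\label{eq:prod}
\cZ_\beta(a)=\bE_a[V_1\cdots V_N],
\qquad V_j=\cZ_\beta(r_j,X_{r_j}|r_{j-1},X_{r_{j-1}}).
\end{equation}
For each fixed path $X$, the variables $V_1,\dots,V_N$ are independent.
\end{lemma}

\begin{proof}
Apply the semi-group identity for $\rho$ to the factor of $\rho^a_k$ whose time interval contains $r$. This gives, almost everywhere,
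\[
\rho_k^{(s,y,t,x)}=\sum_{j+l=k}\int_\R\rho_j^{(s,y,r,z)}\otimes\rho_l^{(r,z,t,x)}\,dz .
\]
Apply $\beta^kI_k$, use \eqref{eq:tensor}, and sum over $k$ to obtain \eqref{eq:CK}. The sums and the integral converge absolutely in $L^2(\bbP)$, because \eqref{eq:norm} gives
\[
\sum_{j,l}|\beta|^{j+l}\bigl\|\rho_j^{(s,y,r,z)}\bigr\|\,\bigl\|\rho_l^{(r,z,t,x)}\bigr\|\le C\rho(r-s,z-y)\rho(t-r,x-z).
\]

For a fixed path, $V_j$ is $\cF^0_{r_{j-1},r_j}$-measurable. The factors are therefore independent, and $\E|V_1\cdots V_N|\le C^N$. So Fubini's theorem allows us to iterate \eqref{eq:CK}. Dividing the result by $\rho(t-s,x-y)$ gives \eqref{eq:prod}.
\end{proof}

\begin{lemma}\label{lem:nonneg}
For each $a$ and $\beta$, $\cZ_\beta(a)\ge0$ almost surely.
\end{lemma}

\begin{proof}
Assume $s<t$ and use \eqref{eq:prod} with $N$ equal intervals. Every real $v$ satisfies $|v|\le v+2|v-1|^8$. Since $\E V_j=1$, Lemma \ref{lem:mom} with $p=8$ gives $\E|V_j|\le1+CN^{-2}$ for every path. By independence,
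\[
\E|\cZ_\beta(a)|\le\bE_a\Bigl[\prod_{j=1}^N\E|V_j|\Bigr]\le(1+CN^{-2})^N\longrightarrow1=\E\cZ_\beta(a).
\]
Thus the negative part of $\cZ_\beta(a)$ has mean zero.
\end{proof}

\begin{lemma}\label{lem:inc}
If $K\ge1$ and the spatial coordinates of $a,a'\in\Rup$ lie in $[-K,K]$, then
\[
\|\cZ_\beta(a)-\cZ_\beta(a')\|_p\le CK^2|a-a'|^{1/9}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mom}, we may assume that $d=|a-a'|\in(0,1)$. Put $\delta=d^{4/9}\ge d$. If $t-s\le4\delta$, then $t'-s'\le6\delta$. In that case both variables are within $C\delta^{1/4}=Cd^{1/9}$ of $1$ in $L^p$, and we are done.

Otherwise set $u=s+2\delta$ and $v=t-2\delta$, so that $u<v$. Let $b=(\bar s,\bar y,\bar t,\bar x)$ range over the segment from $a$ to $a'$. Then $u-\bar s$ and $\bar t-v$ lie in $[\delta,3\delta]$. Use \eqref{eq:prod} with the partition $\bar s<u<v<\bar t$. We have
\[
V_1V_2V_3-V_2=(V_1-1)V_2V_3+V_2(V_3-1),
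\]
so Minkowski's inequality, independence, and Lemma \ref{lem:mom} give
\begin{equation}\label{eq:cut}
\Bigl\|\cZ_\beta(b)-\iint\cZ_\beta(v,z|u,w)\,\varphi_b(w,z)\,dw\,dz\Bigr\|_p\le C\delta^{1/4}.
\end{equation}
Here $\varphi_b$ is the density of $(X_u,X_v)$ under $\bE_b$:
\[
\varphi_b(w,z)=\rho(v-u,z-w)\,\frac{\rho(u-\bar s,w-\bar y)\,\rho(\bar t-v,\bar x-z)}{\rho(\bar t-\bar s,\bar x-\bar y)} .
\]
The first factor does not depend on $b$. The other three have time argument at least $\delta$, and $|\nabla\log\rho(r,\xi)|\le C\delta^{-2}(1+\xi^2)$ for $r\ge\delta$. Therefore
\[
\iint|\nabla_b\varphi_b|\,dw\,dz\le C\delta^{-2}\,\bE_b[K^2+X_u^2+X_v^2]\le CK^2\delta^{-2}.
\]
Integrating along the segment yields $\iint|\varphi_a-\varphi_{a'}|\le CK^2\delta^{-2}d$. Now use \eqref{eq:cut} at $b=a$ and $b=a'$, together with $\|\cZ_\beta(v,z|u,w)\|_p\le C$:
\[
\|\cZ_\beta(a)-\cZ_\beta(a')\|_p\le C\delta^{1/4}+CK^2\delta^{-2}d\le CK^2d^{1/9}.\qedhere
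\]
\end{proof}

The last lemma is deterministic. Theorem \ref{thm:main} needs only the case $n=1$.

\begin{lemma}\label{lem:prop}
Let $G_\beta(t,x|s,y)$ be continuous on $\Rup\times\R$ and equal to $1$ when $s=t$. For $s<t$ and $\bx,\by\in\bbW_n$, put
\[
D_\beta(t,\bx|s,\by)=\det\bigl[\rho(t-s,x_i-y_j)\,G_\beta(t,x_i|s,y_j)\bigr]_{i,j=1}^n .
\]
Suppose that for all rational $\beta$, $s<r<t$, $\bx$, and $\by$ we have $D_\beta(t,\bx|s,\by)\ge0$ and
\begin{equation}\label{eq:super}
D_\beta(t,\bx|s,\by)\ge\int_{\bbW_n}D_\beta(t,\bx|r,\bz)\,D_\beta(r,\bz|s,\by)\,d\bz .
\end{equation}
Then $D>0$ everywhere.
\end{lemma}

\begin{proof}
By continuity $D\ge0$ everywhere, and then Fatou's lemma extends \eqref{eq:super} to all parameters. The integrand is continuous and nonnegative. Hence $D_\beta(t,\bx|s,\by)>0$ as soon as both of its factors are positive at one point $\bz$.

Fix $\beta,s,t,\bx,\by$, and let $\gamma:[s,t]\to\bbW_n$ be the affine path from $\by$ to $\bx$. Its speed is constant, and the gaps between its coordinates are bounded below. As $\delta\searrow0$, uniformly in $u\in[s,t-\delta]$,
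\[
\exp\Bigl\{-\frac{(\gamma_i(u+\delta)-\gamma_j(u))^2}{2\delta}\Bigr\}\,G_\beta\bigl(u+\delta,\gamma_i(u+\delta)\,|\,u,\gamma_j(u)\bigr)\longrightarrow\one_{\{i=j\}}.
\]
Thus $(2\pi\delta)^{n/2}D_\beta(u+\delta,\gamma(u+\delta)|u,\gamma(u))\to1$ uniformly. Take $\delta=(t-s)/N$ with $N$ large. Then $D_\beta$ is positive on each of the $N$ consecutive steps along $\gamma$. Applying the first paragraph $N-1$ times gives $D_\beta(t,\bx|s,\by)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the coordinates $(s,t-s,y,x,\beta)$, the set $\Rup\times\R$ is an increasing union of five-dimensional boxes. By Lemmas \ref{lem:mom} and \ref{lem:inc}, Theorem \ref{thm:KC} applies on each box with exponent $1/9$ and any $p>45$. So $\cZ$ has a continuous modification.

To make it $\sigma(W)$-measurable, choose $\sigma(W)$-measurable representatives of $\cZ$ at the dyadic points. The event that this countable family is uniformly continuous on bounded sets belongs to $\sigma(W)$ and has probability one. Let $\tZ$ be its continuous extension on this event, and let $\tZ\equiv1$ elsewhere. This proves (i). Parts (ii) and (iii) hold almost surely at the dyadic points and extend by continuity.

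By Lemmas \ref{lem:prod} and \ref{lem:nonneg}, the function $G=\tZ$ almost surely satisfies the countably many hypotheses of Lemma \ref{lem:prop} with $n=1$. This proves (iv).

For fixed $a$ and $\beta$, the variable $\tZ_\beta(a)$ agrees almost surely with the series \eqref{eq:chaos}. It is therefore $\cF_{s,t}$-measurable, since $\cF_{s,t}$ contains the null sets. Point evaluations generate the Borel $\sigma$-algebra of $\mathcal C(\R^3,\R)$, so (v) follows. Part (vi) holds for any continuous modification of the chaos series, by Lemma \ref{lem:mild}.
\end{proof}

\section{Total positivity}\label{sec:TP}

In view of Lemma \ref{lem:prop}, the only point left is the sign of the determinant at fixed parameters.

\begin{lemma}\label{lem:TN}
For fixed $s<t$, $\beta$, and $\bx,\by\in\bbW_n$, almost surely $\det[Z_\beta(t,x_i|s,y_j)]\ge0$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ and a Borel path $\gamma:[s,t]\to\R$, put
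\[
h_\gamma(u,z)=\beta\,\one_{[s,t)}(u)\,\rho(\varepsilon,z-\gamma_u).
\]
The norm $\|h_\gamma\|$ is finite and does not depend on $\gamma$. Let $\cE$ be the Wick exponential \eqref{eq:wick}. The chaos expansion of $\bE_a[\cE(h_X)]$ is that of $\cZ_\beta(a)$ with each $q^a_k$ convolved with $\rho(\varepsilon,\cdot)$ in every space variable. These convolutions are contractions of $L^2$ that converge strongly to the identity. Hence $\bE_a[\cE(h_X)]\to\cZ_\beta(a)$ in $L^2(\bbP)$ as $\varepsilon\searrow0$.

Now fix $\varepsilon$. Let $\delta=(t-s)/N$ and $r_l=s+l\delta$, and let $X^N$ equal $X_{r_l}$ on $[r_l,r_{l+1})$. Since $X$ is continuous, $\|h_{X^N}-h_X\|\to0$. By \eqref{eq:wick} and bounded convergence, $\bE_a[\cE(h_{X^N})]\to\bE_a[\cE(h_X)]$ in $L^2(\bbP)$. So it suffices to prove the claim with $Z_\beta$ replaced by
\[
J(x,y)=\rho(t-s,x-y)\,\bE_a[\cE(h_{X^N})]
=\int_{\R^{N-1}}\prod_{l=0}^{N-1}w_l(z_l)\,\rho(\delta,z_{l+1}-z_l)\,dz_{1:N-1}.
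\]
Here $z_0=y$, $z_N=x$, and $w_l$ is a positive, jointly measurable version of the field $z\mapsto\cE\bigl(\beta\one_{[r_l,r_{l+1})}\otimes\rho(\varepsilon,\cdot-z)\bigr)$.

The entries $J(x_i,y_j)$ are almost surely finite integrals of positive functions, so we may apply \eqref{eq:CB} $N-1$ times. This writes $\det[J(x_i,y_j)]$ as an integral over $\bbW_n^{N-1}$ of a product of weights $w_l$ and determinants of the form \eqref{eq:gaussTP}. Every factor is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TP}]
Take $G=\cZ$ in Lemma \ref{lem:prop}. Almost surely, for all $n$ and all rational parameters, $D\ge0$ by Lemma \ref{lem:TN}, and \eqref{eq:super} holds with equality by Lemma \ref{lem:prod} and \eqref{eq:CB}.
\end{proof}

\section{Growth, regularity of solutions, and the conservation law}\label{sec:growth}

\begin{lemma}\label{lem:neg}
For $p\ge1$, $a\in\Rup$, and $\beta\in\R$, we have $\|\cZ_\beta(a)^{-1}\|_p\le\E\bigl[\cZ_{\beta\sqrt{2+2p}}(a)^2\bigr]$.
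\end{lemma}

\begin{proof}
Let $\kappa=(2+2p)^{-1/2}$ and $F=\cZ_{\beta/\kappa}(a)\ge0$. By \eqref{eq:chaos}, the Ornstein--Uhlenbeck operator $P_\kappa$ maps $F$ to $\cZ_\beta(a)$. Inequality \eqref{eq:borell} with $q=-p$ and $r=1/2$ gives $\|\cZ_\beta(a)^{-1}\|_p\le(\E\sqrt F)^{-2}$. This is at most $\E F^2$, because $1=\E F\le(\E\sqrt F)^{2/3}(\E F^2)^{1/3}$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
It is enough to treat positive integer values of $T$, $B$, and $1/\eta$. For $K\ge1$, parametrize the box
\[
\Lambda_K=\{|s|\le T,\ 0\le t-s\le2T,\ |x|,|y|\le K,\ |\beta|\le B\}
\]
affinely by $v\in[0,1]^5$. Let $Y$ be either $\cZ$ or $1/\cZ$, and put $\theta=\eta/6$. Lemmas \ref{lem:mom}, \ref{lem:inc}, and \ref{lem:neg} give $\|Y(v)\|_p\le C$ and
\[
\|Y(v)-Y(v')\|_p\le C\min\bigl(1,K^3|v-v'|^{1/9}\bigr)\le CK^{3\theta}|v-v'|^{\theta/9},
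\]
with $C$ independent of $K$. For $Y=1/\cZ$ we used $z^{-1}-w^{-1}=(w-z)z^{-1}w^{-1}$ and H\"older's inequality in $L^{3p}$. Theorem \ref{thm:KC} with $p>45/\theta$ yields $\E\sup_{\Lambda_K}Y\le CK^{\eta/2}$. Therefore $\sum_{m\ge0}2^{-m\eta}\sup_{\Lambda_{2^m}}Y$ has finite mean and is almost surely finite. This implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Work on the event where Theorem \ref{thm:main} and Proposition \ref{prop:growth} hold and \eqref{eq:CK} holds for rational parameters. Part (i) follows by dominated convergence. Part (ii) holds because $Z_\beta(t,x|s,y)=\exp\{-\frac{y^2}{2(t-s)}+O(1+|y|)\}$ as a function of $y$. Below, $\bE$ averages over a standard normal variable $\xi$.

For (iii) we use the following fact. Suppose that $\mu_n\to\mu$ in $\MM$, that continuous functions $g_n$ converge locally uniformly to $g$, and that $|g_n(y)|\le Ce^{-cy^2}$ for some $C,c>0$. Then
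\begin{equation}\label{eq:conv}
\int g_n\,d\mu_n\longrightarrow\int g\,d\mu .
\end{equation}
Indeed, this holds after multiplication by a continuous compactly supported cutoff. The region $|y|>R$ contributes at most $Ce^{-cR^2/2}\sup_n\int e^{-cy^2/2}d\mu_n$.

Let $\phi$ be continuous with compact support, or let $\phi(x)=e^{-cx^2}$. For $s\le t$, the integral of $\phi$ against the solution is $\int g\,d\mu$, where
\[
g(y)=\bE\bigl[\phi(y+\xi\sqrt{t-s})\,\cZ_\beta(t,y+\xi\sqrt{t-s}\,|\,s,y)\bigr].
\]
By Proposition \ref{prop:growth} and bounded convergence, $g$ is jointly continuous in $(\beta,s,t,y)$. It also has Gaussian decay in $y$, locally uniformly in $(\beta,s,t)$. So \eqref{eq:conv} proves the first continuity claim. For the second, let $(\beta_n,s_n,t_n,x_n)\to(\beta,s,t,x)$ with $s<t$, and apply \eqref{eq:conv} to $g_n=Z_{\beta_n}(t_n,x_n|s_n,\cdot)$. This gives locally uniform convergence to a continuous positive limit.

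For the third claim, it remains to show that $Z_{\beta_n}(t_n,x_n|s_n;f_n)\to f(x)$ when $f_n\to f$ in $\CC$, $s_n<t_n$, and $s=t$. On $|y-x|\le1$, the function $\cZ_{\beta_n}(t_n,x_n|s_n,y)f_n(y)$ converges uniformly to $f(y)$. Since the heat kernel is an approximate identity, this part of the integral tends to $f(x)$. On $|y-x|>1$, Proposition \ref{prop:growth} gives $e^{y^2}Z_{\beta_n}(t_n,x_n|s_n,y)\to0$ uniformly, while $\int e^{-y^2}f_n(y)\,dy$ stays bounded. So that part tends to $0$.

For (iv), let $\ell(x)=\lambda_+x$ for $x\ge0$ and $\ell(x)=\lambda_-x$ for $x<0$. Fix $\varepsilon\in(0,1)$. The hypothesis and Proposition \ref{prop:growth} give
\[
|f(y)-\ell(y)|+|\log\cZ_\beta(t,x|s,y)|\le C_\varepsilon+\varepsilon(|x|+|y|).
\]
Put $y=x+\xi\sqrt{t-s}$. Since $\ell$ is Lipschitz, $f(y)+\log\cZ_\beta(t,x|s,y)$ differs from $\ell(x)$ by at most $C_\varepsilon+2\varepsilon|x|+C|\xi|$. Exponentiating and averaging over $\xi$ gives
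\[
|\log Z_\beta(t,x|s;e^f)-\ell(x)|\le C'_\varepsilon+2\varepsilon|x| ,
\]
which proves (iv).

The properties of $\cZ$ used for (ii)--(iv) are symmetric in $x$ and $y$, so the same arguments apply to terminal data.
\end{proof}

\appendix

\section{Mild solutions and uniqueness}\label{app:mild}

The following is classical \cite{BC,AKQ}. We prove it so that Theorem \ref{thm:main} depends on no earlier result about \eqref{eq:SHE}.

\begin{lemma}\label{lem:mild}
Fix $s,y,\beta$. Any continuous modification $U$ of the series $Z_\beta(\cdot,\cdot\,|s,y)$ in \eqref{eq:chaos} is a mild solution. Any two mild solutions are indistinguishable.
\end{lemma}

\begin{proof}
The field $U$ is adapted because $\cF_{s,t}$ contains the null sets. The last term of \eqref{eq:mild} maps the $k$th term of the chaos series to the $(k+1)$st. Summing over $k$, which the It\^o isometry and \eqref{eq:norm} allow, shows that $U$ satisfies \eqref{eq:mild}. Formula \eqref{eq:norm} with $k=1,2$ reads
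\[
(\rho^2*\rho^2)(r,z)=\tfrac12\sqrt{\pi r}\,\rho(r,z)^2,
\qquad
(\rho^2*\rho^2*\rho^2)(r,z)=\tfrac r2\,\rho(r,z)^2\le\tfrac1{4\pi}.
\]
By Lemma \ref{lem:mom}, $m_U(t,x)\le C\rho(t-s,x-y)^2$ on bounded time intervals. So the second formula gives \eqref{eq:BC}.

Let $U,U'$ be mild solutions, and put $m=m_{U-U'}$ and $M(t)=\sup_{r\le t,\,x\in\R}m(r,x)$. Two uses of the It\^o isometry give $m\le\beta^4\rho^2*\rho^2*m$, so $M$ is finite by \eqref{eq:BC}. The first formula gives $\int(\rho^2*\rho^2)(r,z)\,dz=1/4$, and hence $M(t)\le\frac14\beta^4\int_s^tM(r)\,dr$. By Gronwall's inequality $M=0$. Since $U$ and $U'$ are continuous, they are indistinguishable.
\end{proof}

\section{Standard facts}\label{app:tools}

Only the first two subsections are needed for Theorem \ref{thm:main}.

\subsection{Multiple integrals}
See \cite[Chapter 1]{Nua} and \cite[Chapters 5 and 7]{Jan}. Let $f\in L^2((\R^2)^k)$ vanish unless $t_1<\dots<t_k$. Then $I_k(f)$ is the iterated It\^o--Walsh integral of $f$, and $\|I_k(f)\|_2=\|f\|$. Integrals of different orders are orthogonal. For $p\ge2$,
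\begin{equation}\label{eq:hyper}
\|I_k(f)\|_p\le(p-1)^{k/2}\|f\| .
\end{equation}
If $f$ is supported on times in $[s,r]$, then $I_k(f)$ is $\cF^0_{s,r}$-measurable. If moreover $g\in L^2((\R^2)^l)$ is supported on times in $[r,t]$, then
\begin{equation}\label{eq:tensor}
I_{k+l}(f\otimes g)=I_k(f)I_l(g).
\end{equation}
For $h,h'\in L^2(\R^2)$,
\begin{equation}\label{eq:wick}
\cE(h):=e^{W(h)-\|h\|^2/2}=\sum_{k\ge0}I_k\bigl(h^{\otimes k}\one_{\{t_1<\dots<t_k\}}\bigr),
\qquad \E[\cE(h)\cE(h')]=e^{\langle h,h'\rangle}.
\end{equation}

\subsection{Continuity of stochastic processes}

\begin{theorem}[Kolmogorov--Chentsov; see {\cite[Section 1.4]{Kun}}]\label{thm:KC}
Let $\theta\in(0,1]$ and $p\theta>m$. Suppose that a real random field on $[0,1]^m$ satisfies $\|Y(v)-Y(v')\|_p\le A|v-v'|^\theta$ for all $v,v'$. Then it has a continuous modification, and this modification satisfies $\|\sup_v|Y(v)-Y(0)|\,\|_p\le C(m,p,\theta)A$.
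\end{theorem}

\subsection{Determinants}
See \cite[Chapter 1]{Kar}. If all the products $f_ig_j$ are integrable, then the Cauchy--Binet formula states that
\begin{equation}\label{eq:CB}
\det\Bigl[\int_\R f_i(z)g_j(z)\,dz\Bigr]=\int_{\bbW_n}\det[f_i(z_l)]\,\det[g_j(z_l)]\,d\bz .
\end{equation}
For $\delta>0$ and $\bx,\by\in\bbW_n$,
\begin{equation}\label{eq:gaussTP}
\det[\rho(\delta,x_i-y_j)]\ge0 .
\end{equation}

\subsection{Reverse hypercontractivity}
For $\kappa\in(0,1)$, the Ornstein--Uhlenbeck operator $P_\kappa$ on $L^2(\sigma(W))$ multiplies the $k$th chaos by $\kappa^k$. Let $F\ge0$ belong to this space, let $q<r<1$ be nonzero, and suppose $\kappa^2\le(1-r)/(1-q)$. Borell's inequality \cite{Bor} (see also \cite{MOS}) states that
\begin{equation}\label{eq:borell}
\bigl(\E[(P_\kappa F)^q]\bigr)^{1/q}\ge\bigl(\E[F^r]\bigr)^{1/r}.
\end{equation}

\end{document}
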